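\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The counting exponent of animals and branched polymers below eight dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish quadratic inequalities for the numbers of lattice animals and for the volumes of hard-sphere branched polymers. They replace the quadratic equation that counts trees when overlaps are allowed, and they bound the exponent $\theta$ in the expected asymptotic form $\lambda^n n^{-\theta}$. For hard-sphere polymers in $\R^d$ we obtain $\theta\le 3-4/d$. Thus the tree exponent $5/2$ fails in every dimension $d\le7$, and it fails for the Mayer coefficients of the hard-sphere gas in dimensions up to five. On lattices we obtain $\theta\le3-2/d$, which gives $\theta\le2$ for polyominoes and for polyenes without overlap. We also prove the hyperscaling inequality $d\nu\ge2\theta-3$, which shows that the upper critical dimension of lattice trees and animals is at least eight.
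\end{abstract}

\section{Introduction}

We call \emph{lattice} of dimension $d\ge2$ a connected graph of bounded degree on which $\Z^d$ acts freely, by automorphisms called translations, with finitely many orbits of vertices. The vertices are the \emph{cells}, and an \emph{animal} is a finite, non-empty, connected set of cells. A class of animals is \emph{hereditary} if
\begin{itemize}
\item[1.] it is invariant under translations and has arbitrarily large members,
\item[2.] every animal contained in a member is a member.
\end{itemize}
We write $a_n$ for the number of members with $n$ cells, up to translation. Polyominoes, polyiamonds, polyhexes and polycubes form hereditary classes. So do bond animals and lattice trees, nearest-neighbour or spread-out, if one takes the bonds as cells, two of them being adjacent when they share an end.

The continuous counterpart is the model of Brydges and Imbrie \cite{BI1}. A \emph{polymer} of size $n$ in $\R^d$ is a tree on $\{1,\dots,n\}$ together with points $y_1,\dots,y_n$, given up to translation, such that $|y_i-y_j|=1$ if $ij$ is an edge and $|y_i-y_j|\ge1$ for all other pairs. Thus the points are the centres of non-overlapping balls which touch along the edges of the tree. For a given tree, the $n-1$ bond vectors serve as coordinates, and each carries the surface measure of the unit sphere, whose total mass we denote by $s_d$. In this model, $a_n$ is the total measure of the polymers of size $n$, divided by $n!$.

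In both cases we put
\begin{equation}\label{def}
\lambda=\limsup_{n\to\infty}a_n^{1/n},\qquad u_n=a_n\lambda^{-n},\qquad
\theta=-\limsup_{n\to\infty}\frac{\log u_n}{\log n}.
\end{equation}
We have $0<\lambda<\infty$. For a hereditary class this follows from $1\le a_n\le C^n$. For polymers, the upper bound comes from Cayley's formula, and the lower bound from the paths whose bonds all lie within $45^\circ$ of a fixed direction. If $a_n\sim C\lambda^nn^{-\theta}$, as is conjectured for the usual models, then $\theta$ is the usual counting exponent. No such assumption is made below. On a lattice we also use the exponent $\nu$ of the radius of gyration, defined by (\ref{nu}).

Our starting point is the work of Labelle, Lamathe and Leroux \cite{LLL}, who classify the plane 2-trees by means of the equation $A=1+XA^2$. Their formulas show that there are asymptotically $\pi^{-1/2}4^nn^{-5/2}$ such structures with $n$ triangles. These objects model the polyenes of \cite{CBBCL} and belong to the cell-growth problem as treated in \cite{HPR}. In all three papers, however, cells may overlap when the structure is laid out in the plane. Once overlaps are forbidden no equation is available, and a basic question is what becomes of the exponent $5/2$.

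The predicted answer, due to Lubensky and Isaacson \cite{LI} and to Parisi and Sourlas \cite{PS}, is that $\theta=5/2$ and $\nu=1/4$ above eight dimensions, while $\theta<5/2$ below eight. Hara and Slade \cite{HS1,HS2} proved these values for sufficiently spread-out lattice trees when $d>8$, and a generating-function version for animals. Much less is known on the other side.
\begin{itemize}
\item[$\circ$] For the standard models on $\Z^d$, Madras \cite{M} proved $\theta\ge(d-1)/d$. The mean-field bound of \cite{BFG,TH} gives $\theta\le5/2$.
\item[$\circ$] The best lower bound known for all $n$ is $a_n\ge\lambda^nn^{-O(\log n)}$, due to Janse van Rensburg \cite{JvR} for trees and to Bui \cite{Bui} for polyominoes.
\item[$\circ$] For polymers, Brydges and Imbrie \cite{BI1} computed $a_n$ exactly when $d=2$ and $d=3$, and found $\theta=1$ and $\theta=3/2$; see also Kenyon and Winkler \cite{KW}.
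\end{itemize}
To our knowledge, the strict inequality $\theta<5/2$ had not been proved for the standard lattice models in any dimension, nor for polymers in any dimension $d\ge4$.

We prove the following three inequalities (Theorems \ref{thlat}, \ref{thpol} and \ref{thhyp}):
\begin{align}
\theta&\le3-\frac2d&&\text{for every hereditary class,}\label{r1}\\
\theta&\le3-\frac4d&&\text{for polymers,}\label{r2}\\
d\nu&\ge2\theta-3&&\text{for every hereditary class.}\label{r3}
\end{align}
Inequality (\ref{r2}) establishes the prediction $\theta<5/2$ for polymers in all the dimensions where it is made. Inequality (\ref{r1}) does so on all lattices of dimension two or three. By (\ref{r3}), no lattice model of dimension $d\le7$ has both $\theta=5/2$ and $\nu=1/4$. This is the analogue for animals of the theorem of Chayes and Chayes \cite{CC} and Tasaki \cite{T} that the upper critical dimension of percolation is at least six. The table compares our bounds with the predicted or simulated values, for which see \cite{HNG}.
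\begin{center}
\begin{tabular}{l|ccccccc}
$d$&2&3&4&5&6&7&8\\ \hline
expected $\theta$&1&1.5&1.83&2.08&2.26&2.40&2.5\\
bound for polymers&1&1.67&2&2.2&2.34&2.43&2.5\\
bound on lattices&2&2.34&2.5&&&&
\end{tabular}
\end{center}

Cutting a spanning tree into two pieces and counting the ways of putting them together again is a standard device \cite{JvR,Bui}. The new step is to mark two cells, to cut at \emph{every} edge of the path between them, and to give the cuts weights which depend on the relative position of the marked cells. For polymers the weights can be given signs, and their sum becomes a flux. The outcome is a quadratic inequality, to which the following proposition applies.

\begin{prop}\label{kraft}
Let $(a_n)_{n\ge1}$ be a non-negative sequence with $0<\lambda<\infty$. Suppose that, for some $K>0$ and $0<\alpha\le1$,
\begin{equation}\label{quad}
n(n-1)\,a_n\le K\sum_{k=1}^{n-1}\bigl(k(n-k)\bigr)^{2-\alpha}a_ka_{n-k}\qquad(n\ge2).
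\end{equation}
Then, for every $N\ge1$,
\begin{equation}\label{sum}
\sum_{n\le N}n^{2-\alpha}u_n\ge\frac{N^\alpha}{8K}.
\end{equation}
Moreover, with $\chi(z)=\sum_nn^2a_nz^n$,
\begin{gather}
\limsup_{n\to\infty}n^{3-2\alpha}u_n\ge\frac{\alpha}{8K},\qquad\qquad \sum_{n\ge1}n^{2-2\alpha}u_n=\infty,\label{cons1}\\
\limsup_{z\uparrow1/\lambda}\,(1-\lambda z)^{2\alpha}\chi(z)>0.\label{cons2}
\end{gather}
In particular $\theta\le3-2\alpha$.
\end{prop}

\begin{proof}
Put $w_n=n^{2-\alpha}a_n$ and suppose that (\ref{sum}) fails for some $N$. By continuity there is a $z>1/\lambda$ such that
\[
W:=\sum_{n\le N}w_nz^n<\frac{N^\alpha}{8K}.
\]
For $n>N$ we have $n-1\ge n/2$, so (\ref{quad}) gives $w_n\le2KN^{-\alpha}\sum_kw_kw_{n-k}$. The partial sums $W_M=\sum_{n\le M}w_nz^n$ therefore satisfy
\[
W_M\le W+2KN^{-\alpha}W_{M-1}^2\qquad(M>N).
\]
If $W_{M-1}\le2W$, the right-hand side is at most $W+8KN^{-\alpha}W^2\le2W$. By induction, $W_M\le2W$ for all $M$. Hence $\sum w_nz^n$ converges at a point $z>1/\lambda$, which is absurd. This proves (\ref{sum}).

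If $u_n\le c\,n^{2\alpha-3}$ for all large $n$, then the left-hand side of (\ref{sum}) is at most $(c/\alpha)N^\alpha+O(1)$, so that $c\ge\alpha/(8K)$. If $\sum n^{2-2\alpha}u_n$ were finite, then
\[
N^{-\alpha}\sum_{n\le N}n^{2-\alpha}u_n=\sum_{n\le N}(n/N)^\alpha n^{2-2\alpha}u_n
\]
would tend to zero by dominated convergence. This proves (\ref{cons1}).

Finally, suppose that (\ref{cons2}) fails. Taking $\lambda z=1-1/(2N)$, we get $\sum_{n\le N}n^2u_n\le2\chi(z)=o(N^{2\alpha})$. Summation over dyadic blocks then gives $\sum_{n\le N}n^{2-\alpha}u_n=o(N^\alpha)$, contrary to (\ref{sum}).
\end{proof}

Here is the plan of the paper. Section 2 studies the set of relative positions in which two given pieces touch. Section 3 derives the cutting formulas, which are of the form (\ref{quad}). The bounds (\ref{r1}) and (\ref{r2}) are obtained in Section 4. Section 5 applies them to polyominoes, polyenes and Mayer coefficients, and proves (\ref{r3}) by a second cutting argument.

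\section{The auxiliary contact sets}

We begin with lattices. Let $\Delta$ be the maximum degree. Choose one cell in each orbit, and let $x(u)\in\Z^d$ be the translation which carries the chosen cell of its orbit to $u$. There is a constant $L$ such that $|x(u)-x(v)|\le L$ for all adjacent cells. A \emph{pointed} animal $(A,u)$, where $u\in A$, is in \emph{normal position} if $x(u)=0$. A hereditary class has exactly $ka_k$ pointed members of size $k$ in normal position.

Order the edges of the lattice totally, first by their orbit and then lexicographically within each orbit. This order is invariant under translations. Let $T(A)$ be the minimal spanning tree of the graph induced on an animal $A$. It consists of the edges of this graph which are not the largest edge of any of its cycles.

\begin{prop}\label{mst}
If $T'$ is a subtree of $T(A)$, with vertex set $A'$, then $T(A')=T'$.
\end{prop}

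\begin{proof}
An edge of $T'$ is the largest edge of no cycle in $A$, hence of no cycle in $A'$. So $T'\subseteq T(A')$, and both are spanning trees of $A'$.
\end{proof}

For two animals $A$ and $B$, define the \emph{contact set}
\[
S(A,B)=\{\tau\in\Z^d:\ B+\tau\text{ is disjoint from }A\text{ and adjacent to }A\}.
\]

\begin{prop}\label{contact}
There is a constant $C_0$, depending only on the lattice, such that
\[
\sum_{\tau\in S(A,B)}\frac1{1+|\tau|}\le C_0\bigl(|A|\,|B|\bigr)^{1-1/d}.
\]
\end{prop}

\begin{proof}
An element $\tau$ of $S(A,B)$ is determined by a cell of $A$, one of its neighbours, and the cell of $B$ which is carried to that neighbour. Hence $|S(A,B)|\le\Delta|A||B|$. Put $r=(\Delta|A||B|)^{1/d}$. Since $d\ge2$, the points of $\Z^d$ with $|\tau|\le r$ contribute $O(r^{d-1})$ to the sum. The other points of $S(A,B)$ contribute at most $r^d/r$.
\end{proof}

We now turn to $\R^d$. Let $A$ and $B$ be finite sets of points, both containing the origin. Let $O(A,B)$ be the union of the open unit balls centred at the points $a-b$, where $a\in A$ and $b\in B$. This is the set of translations $\tau$ for which some point of $B+\tau$ is at distance less than $1$ from $A$. For $a\in A$ and $b\in B$, put
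\[
\Sigma_{ab}=\{\tau\notin O(A,B):\ |b+\tau-a|=1\}.
\]
We say that the pair $(A,B)$ is \emph{generic} if the $|A||B|$ centres $a-b$ are distinct. With $\sigma$ denoting surface measure, define
\begin{equation}\label{flux}
\Phi(A,B)=\sum_{a\in A}\sum_{b\in B}\int_{\Sigma_{ab}}\frac{\tau\cdot(b+\tau-a)}{|\tau|^2}\,d\sigma(\tau).
\end{equation}
The integrand takes both signs. It is bounded by $1$ in absolute value, because $O(A,B)$ contains the open unit ball centred at the origin.

\begin{prop}\label{gauss}
For a generic pair, we have
\begin{equation}\label{div}
\Phi(A,B)=s_d+(d-2)\int_{O(A,B)\cap\{|\tau|\ge1\}}\frac{d\tau}{|\tau|^2},
\end{equation}
and consequently
\begin{equation}\label{fluxbound}
s_d\le\Phi(A,B)\le s_d\bigl(|A|\,|B|\bigr)^{1-2/d}.
\end{equation}
\end{prop}

\begin{proof}
Write $O=O(A,B)$. The boundary of $O$ is contained in the union of the sets $\Sigma_{ab}$. The unit spheres centred at the points $a-b$ are distinct, so the points lying on two of them form a set of surface measure zero. Near any other point $\tau$ of $\Sigma_{ab}$, the set $O$ coincides with the ball centred at $a-b$. Such a point is therefore on the boundary of $O$, with outer normal $b+\tau-a$. It follows that $\Phi(A,B)$ is the outward flux through $\partial O$ of the vector field
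\[
F(\tau)=\frac{\tau}{|\tau|^2},\qquad\text{for which}\qquad\operatorname{div}F=\frac{d-2}{|\tau|^2}.
\]
Apply the divergence theorem to $O\cap\{|\tau|>r\}$, with $0<r<1$. The flux of $F$ through the sphere of radius $r$ is $s_dr^{d-2}$. Letting $r$ tend to $1$ gives (\ref{div}).

Put $\rho=(|A||B|)^{1/d}$. The volume of $O$ is at most that of a ball of radius $\rho$. Hence the domain of integration in (\ref{div}) has at most the volume of the shell $1\le|\tau|\le\rho$. Since $|\tau|^{-2}$ decreases with $|\tau|$, the integral is at most the integral over this shell. Thus $\Phi(A,B)\le s_d+s_d(\rho^{d-2}-1)=s_d\rho^{d-2}$. The lower bound is clear from (\ref{div}).
\end{proof}

\section{Cutting formulas}

In this section we obtain inequality (\ref{quad}), with $\alpha=1/d$ on lattices and with $\alpha=2/d$ for polymers.

\begin{theo}\label{cutlat}
For every hereditary class on a lattice of dimension $d$, and every $n\ge2$,
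\begin{equation}\label{qlat}
n(n-1)\,a_n\le K\sum_{k=1}^{n-1}\bigl(k(n-k)\bigr)^{2-1/d}a_ka_{n-k},
\end{equation}
where $K=(1+L)C_0$ depends only on the lattice.
\end{theo}

\begin{proof}
The left-hand side counts the triples $(C,u,v)$, where $C$ is a member of size $n$, the cells $u$ and $v$ of $C$ are distinct, and $x(u)=0$. For such a triple put $\tau=x(v)$, and let $m$ be the number of edges on the path from $u$ to $v$ in $T(C)$. We have $m\ge1$ and $|\tau|\le Lm$, so that $1+|\tau|\le(1+L)m$. Give each edge $e$ of the path the weight $(1+L)/(1+|\tau|)$. These weights add up to at least $1$. Hence $n(n-1)a_n$ is at most the total weight of the quadruples $(C,u,v,e)$.

Deleting $e$ from $T(C)$ divides $C$ into two animals, which we write as $A\ni u$ and $B+\tau\ni v$. By heredity, $(A,u)$ and $(B,v-\tau)$ are pointed members of the class. Both are in normal position, and $\tau\in S(A,B)$. These two pointed animals and $\tau$ determine $C$, $u$ and $v$. They also determine $e$, which is the only edge of $T(C)$ joining the two parts. Therefore
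\[
n(n-1)\,a_n\le\sum_{k=1}^{n-1}\ \sum_{\substack{A\text{ pointed}\\|A|=k}}\ \sum_{\substack{B\text{ pointed}\\|B|=n-k}}\ \sum_{\tau\in S(A,B)}\frac{1+L}{1+|\tau|}.
\]
There are $ka_k$ choices for the first pointed animal and $(n-k)a_{n-k}$ for the second. Proposition \ref{contact} completes the proof.
\end{proof}

For polymers there is an exact formula. A \emph{pointed polymer} is a polymer with a marked point, which we place at the origin. Let $\mu_k$ be the measure on pointed polymers of size $k$ described in the introduction, divided by $k!$. Its total mass is $ka_k$. We use the same letter for a pointed polymer and for its set of points.

\begin{theo}\label{cutpol}
For polymers in $\R^d$, where $d\ge2$, and for every $n\ge2$,
\begin{equation}\label{exact}
n(n-1)\,a_n=\sum_{k=1}^{n-1}\iint\Phi(A,B)\,d\mu_k(A)\,d\mu_{n-k}(B).
\end{equation}
Consequently,
\begin{equation}\label{qpol}
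n(n-1)\,a_n\le s_d\sum_{k=1}^{n-1}\bigl(k(n-k)\bigr)^{2-2/d}a_ka_{n-k}.
\end{equation}
\end{theo}

\begin{proof}
The quantity $n!\,n(n-1)a_n$ is the total measure of the polymers of size $n$ with an ordered pair $(u,v)$ of distinct marked vertices. Translate such a polymer so that $y_u=0$, and put $\tau=y_v$. Let $u=v_0,v_1,\dots,v_m=v$ be the path from $u$ to $v$ in the tree. Its bond vectors add up to $\tau$, so that
\begin{equation}\label{one}
1=\sum_{j=1}^m\frac{\tau\cdot(y_{v_j}-y_{v_{j-1}})}{|\tau|^2}.
\end{equation}
We integrate this identity. The right-hand side then becomes an integral over polymers with a marked pair and a marked edge $v_{j-1}v_j$ on the path between the pair.

Delete the marked edge. The component of $u$ is a pointed polymer $A$. The component of $v$ is of the form $B+\tau$, where $B$ is a pointed polymer. The ends of the deleted edge are points $a\in A$ and $b+\tau$ with $b\in B$, and its bond vector is $b+\tau-a$. The conditions which involve both components say exactly that $\tau\in\Sigma_{ab}$. Conversely, choose
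\begin{itemize}
\item[$\circ$] a partition of the labels into a first set of size $k$ and a second set of size $n-k$,
\item[$\circ$] pointed polymers $A$ and $B$ on these two sets,
\item[$\circ$] points $a\in A$ and $b\in B$, and a translation $\tau\in\Sigma_{ab}$.
\end{itemize}
These data determine a unique polymer with a marked pair and a marked edge on the path between the pair.

The coordinates of this polymer are the bond vectors of $A$, those of $B$, and $b+\tau-a$. When $A$, $B$, $a$ and $b$ are fixed, the last coordinate is a translate of $\tau$, so its surface measure is $d\sigma(\tau)$. The term of (\ref{one}) belonging to the marked edge is the integrand of (\ref{flux}). Since there are $n!/(k!(n-k)!)$ partitions of the labels, division by $n!$ gives (\ref{exact}). All integrands are bounded and all measures are finite, so Fubini's theorem applies.

It remains to check that almost every pair $(A,B)$ is generic. A coincidence $a-b=a'-b'$ with $(a,b)\ne(a',b')$ forces $a\ne a'$ and $a-a'=b-b'$. For two given labels, the vector $a-a'$ is non-zero, and its distribution under $\mu_k$ is invariant under rotations. As $d\ge2$, this distribution has no atoms. So, for each fixed $B$, coincidences have $\mu_k$-measure zero. We may thus insert (\ref{fluxbound}) in (\ref{exact}), which gives (\ref{qpol}).
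\end{proof}

\begin{rem}
When $d=2$, the two bounds in (\ref{fluxbound}) coincide, and (\ref{qpol}) is an equality. Its solution is $a_n=(2\pi)^{n-1}/n$, which is the formula of \cite{BI1}. Identity (\ref{exact}) is related to the formulas of \cite{BI2}, where the two-point function of polymers is expressed as the derivative of a correlation function of a gas. It is also close in spirit to the invariance lemma of \cite{KW}. What matters here is that it involves only the set $O(A,B)$, whose volume is easy to bound in every dimension.
\end{rem}

\section{The counting exponent of animals and of polymers}

We now combine the cutting formulas with Proposition \ref{kraft}. Recall that $u_n=a_n\lambda^{-n}$ and $\chi(z)=\sum n^2a_nz^n$.

\subsection{Animals}

\begin{theo}\label{thlat}
For every lattice of dimension $d$ there is a constant $c>0$ such that every hereditary class satisfies
\begin{equation}
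\sum_{n\le N}n^{2-1/d}u_n\ge c\,N^{1/d}\qquad(N\ge1).
\end{equation}
Moreover,
\begin{equation}
\limsup_{n\to\infty}n^{3-2/d}u_n>0,\qquad\sum_{n\ge1}n^{2-2/d}u_n=\infty,
\end{equation}
and $\limsup_{z\uparrow1/\lambda}(1-\lambda z)^{2/d}\chi(z)>0$. In particular $\theta\le2$ in two dimensions and $\theta\le7/3$ in three dimensions.
\end{theo}

\begin{proof}
By Theorem \ref{cutlat}, Proposition \ref{kraft} applies with $\alpha=1/d$.
\end{proof}

\subsection{Polymers}

\begin{theo}\label{thpol}
For hard-sphere polymers in $\R^d$, where $d\ge2$, we have
\begin{equation}
\sum_{n\le N}n^{2-2/d}u_n\ge\frac{N^{2/d}}{8s_d}\qquad(N\ge1).
\end{equation}
Moreover,
\begin{equation}
\limsup_{n\to\infty}n^{3-4/d}u_n\ge\frac1{4d\,s_d},\qquad\sum_{n\ge1}n^{2-4/d}u_n=\infty,
\end{equation}
and $\limsup_{z\uparrow1/\lambda}(1-\lambda z)^{4/d}\chi(z)>0$. In particular $\theta\le3-4/d$, and so
\[
\theta<\frac52\qquad\text{for every }d\le7.
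\]
\end{theo}

\begin{proof}
By Theorem \ref{cutpol}, Proposition \ref{kraft} applies with $\alpha=2/d$ and $K=s_d$.
\end{proof}

The bound $3-4/d$ is attained for $d=2$. It reaches the tree value $5/2$ exactly at $d=8$, the predicted upper critical dimension.

\section{Enumerative consequences}

\subsection{Polyominoes and polyenes}

Let $P(n)$ be the number of polyominoes with $n$ cells, up to translation, so that $\lambda$ is Klarner's constant. Klarner \cite{K} proved that $P(n)\le\lambda^n$. The decomposition lemma of \cite{Bui} yields $\theta\le3$, and lowering its exponent is posed there as a problem. Our method gives the exponent $2$, with explicit constants.

\begin{cor}
We have $\sum_n nP(n)\lambda^{-n}=\infty$. For every integer $M\ge1$ there is an integer $n$, with $M\le n\le1400M^5$, such that
\[
P(n)\ge\frac{\lambda^n}{182\,n^2}.
\]
\end{cor}

\begin{proof}
The first statement is contained in Theorem \ref{thlat}. For the second, we repeat the proof of Theorem \ref{cutlat} with the weight $1/\|\tau\|_1$. This is allowed because a path from $0$ to $\tau\ne0$ in $\Z^2$ has at least $\|\tau\|_1$ edges.

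There are $4j$ points with $\|\tau\|_1=j$. Consider a set of $m$ non-zero points, and write $m=2J(J+1)+r$ with $0\le r<4(J+1)$. The sum of $1/\|\tau\|_1$ over this set is at most $4J+r/(J+1)$, and the square of this number is at most $16J^2+8r\le8m$. Since $|S(A,B)|\le4|A||B|$, inequality (\ref{qlat}) holds with $K=\sqrt{32}$. By (\ref{sum}),
\[
\sum_{n\le N}n^{3/2}u_n\ge\frac{\sqrt N}{32\sqrt2}.
\]
Take $N=1400M^5$. As $u_n\le1$, the terms with $n<M$ add up to at most $\frac25M^{5/2}\le\sqrt N/(64\sqrt2)$. If we had $u_n<1/(182n^2)$ for all $M\le n\le N$, the remaining terms would add up to less than $\sqrt N/91<\sqrt N/(64\sqrt2)$. This is a contradiction.
\end{proof}

Let us return to the 2-trees of \cite{LLL}. A planar 2-tree, that is, a triangulated polygon taken up to isomorphism, can be laid out on the triangular tiling with equilateral triangles. Call it \emph{flat} if no two of its triangles land on the same tile. Through their dual trees, flat 2-trees with $n$ triangles correspond to subtrees of the hexagonal lattice with $n$ vertices, up to isometry. These are the polyene skeletons in which no two carbon atoms coincide.

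\begin{cor}
Let $p_n$ be the number of flat planar 2-trees with $n$ triangles, and let $\lambda=\limsup p_n^{1/n}$. Then
\[
\limsup_{n\to\infty}n^2p_n\lambda^{-n}>0\qquad\text{and}\qquad\sum_{n\ge1}np_n\lambda^{-n}=\infty.
\]
In particular $p_n$ is not asymptotic to $C\lambda^nn^{-5/2}$ for any constant $C$.
\end{cor}

\begin{proof}
The connected acyclic sets of bonds of the hexagonal lattice form a hereditary class in dimension two. A subtree with $n$ vertices has $n-1$ bonds, and each class under isometries consists of at most $12$ classes under translations. Hence $a_{n-1}/12\le p_n\le a_{n-1}$ for $n\ge2$, and Theorem \ref{thlat} applies.
\end{proof}

\subsection{Mayer coefficients of the hard-sphere gas}

Consider the gas of hard spheres of diameter $1$ in $\R^D$, where $D\ge1$. Let
\[
p(z)=\sum_{n\ge1}b_nz^n
\]
be the Mayer expansion of its pressure in powers of the activity, and let $z_0$ be its radius of convergence. The coefficients alternate in sign, so that $-z_0$ is a singular point. Lai and Fisher \cite{LF} identified this singularity, on numerical and heuristic grounds, with the Yang--Lee edge. It should have the classical form $(z+z_0)^{3/2}$ above six dimensions, and a smaller exponent below six.

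The dimensional reduction theorem of Brydges and Imbrie \cite[Theorem 1.1]{BI1} states that $p(z)=-2\pi\sum_na_n(-z/2\pi)^n$ wherever the series converges absolutely, where $a_n$ refers to polymers in $\R^{D+2}$. In other words,
\begin{equation}\label{red}
b_n=(-2\pi)^{1-n}a_n.
\end{equation}

\begin{cor}
For every $D\ge1$,
\[
\limsup_{n\to\infty}n^{3-4/(D+2)}\,|b_n|\,z_0^n>0
\]
and
\[
\limsup_{z\downarrow-z_0}\,(z+z_0)^{4/(D+2)}\,\Bigl|\Bigl(z\frac{d}{dz}\Bigr)^2p(z)\Bigr|>0.
\]
In particular, the singularity is not of the classical form when $D\le5$. For hard discs, the density $zp'(z)$ tends to $-\infty$ as $z\downarrow-z_0$.
\end{cor}

\begin{proof}
By (\ref{red}) we have $z_0=2\pi/\lambda$ and $|b_n|z_0^n=2\pi u_n$. For $z<0$, all the terms $b_nz^n$ are negative. The two inequalities are therefore those of Theorem \ref{thpol} with $d=D+2$. For the classical form, the second derivative of $p$ would be of order $(z+z_0)^{-1/2}$, whereas $4/(D+2)>1/2$ when $D\le5$. When $D=2$, Theorem \ref{thpol} gives $\sum nu_n=\infty$, and the last statement follows by monotone convergence.
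\end{proof}

\subsection{A second method for lattices}

Theorem \ref{thlat} excludes the exponent $5/2$ only for $d\le3$. To reach $d=7$ on lattices, we bring in the spatial size of the animals. Let $R_n^2$ be the mean of $|x(u)-x(v)|^2$ over the $n^2a_n$ translation classes of triples $(C,u,v)$, where $C$ is a member of size $n$ and $u,v\in C$. Up to a constant factor, $R_n$ is the radius of gyration. Put
\begin{equation}\label{nu}
\nu=\limsup_{n\to\infty}\frac{\log R_n}{\log n}.
\end{equation}
A ball of radius $r\ge1$ contains $O(r^d)$ cells. Hence $R_n\ge cn^{1/d}$ for large $n$, and $1/d\le\nu\le1$.

\begin{theo}\label{thhyp}
Every hereditary class on a lattice of dimension $d$ satisfies
\[
d\nu\ge2\theta-3.
\]
In particular, if $d\le7$, then $\theta<5/2$ or $\nu>1/4$.
\end{theo}

\begin{proof}
If $\theta\le2$, the inequality follows from $\nu\ge1/d$. By Theorem \ref{thlat} we may thus assume that $2<\theta<3$. Fix $\varepsilon>0$ with $4\varepsilon<\theta-2$. In what follows, $C_1,C_2,\dots$ do not depend on $n$. By (\ref{def}) and (\ref{nu}), we have $u_k\le C_1k^{-\theta+\varepsilon}$ for all $k$, and there are arbitrarily large $n$ such that
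\[
u_n\ge n^{-\theta-\varepsilon}\qquad\text{and}\qquad R_n\le n^{\nu+\varepsilon}.
\]
Take such an $n$, and put $\ell=\lceil n^{\theta-2-4\varepsilon}\rceil$.

A \emph{configuration} is a member $C$ of size $n$ with a sequence of four cells $v_1,v_2,v_3,v_4$, not necessarily distinct, taken up to translation. There are $n^4a_n\ge\lambda^nn^{4-\theta-\varepsilon}$ configurations. Let $Y$ be the subtree of $T(C)$ spanned by $v_1,v_2,v_3$. It is the union of three edge-disjoint paths, possibly trivial, which start from a common vertex $p$. Let $q$ be the vertex of $Y$ nearest to $v_4$ in $T(C)$. Every edge on the path from $p$ to $q$ separates two of the four marked cells from the other two. Call the configuration \emph{short} if this path has fewer than $\ell$ edges.

We first show that short configurations are rare, by a bound of the tree-graph type used in \cite{BFG,TH}. Given $Y$ and $p$, there are at most $3\ell$ possible positions of $q$ in a short configuration. Hence at most $3\ell n^3a_n$ short configurations have $v_4=q$.

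If $v_4\ne q$, delete the first edge $qq'$ of the path from $q$ to $v_4$. This gives a member $B$ of some size $k$, with the two marked cells $q'$ and $v_4$, and a member $A$ of size $n-k$, with the three marked cells $v_1,v_2,v_3$. By Proposition \ref{mst}, the marked animal $A$ determines $Y$ and $p$. The configuration is thus recovered from the two marked animals, one of $3\ell$ choices for $q$, and one of $\Delta$ choices for the neighbour $q'$. The number of short configurations is therefore at most
\[
3\ell n^3a_n+3\Delta\ell\sum_{k=1}^{n-1}k^2a_k\,(n-k)^3a_{n-k}\le C_2\,\ell\,\lambda^nn^{6-2\theta+2\varepsilon}.
\]
Here we used $\theta<3$. This is a proportion $O(n^{-\varepsilon})$ of all configurations.

By Markov's inequality, the proportion of configurations in which $|x(v_j)-x(v_1)|>4R_n$ for some $j$ is at most $3/16$. So, for large $n$, at least half of the configurations are not short and satisfy $|x(v_j)-x(v_1)|\le4R_n$ for all $j$. In each of these, mark one of the edges on the path from $p$ to $q$. This produces at least $\frac12\ell n^4a_n$ marked configurations.

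Deleting the marked edge leaves two members, each carrying two of the four marked cells. The marked configuration is determined by the following data:
\begin{itemize}
\item[$\circ$] the partition of $\{1,2,3,4\}$ into two pairs,
\item[$\circ$] the two members with their two marked cells, each up to translation,
\item[$\circ$] the vector $x(v_j)-x(v_1)$, where $j$ is the least index not paired with $1$.
\end{itemize}
Indeed, these data determine $C$ and its two parts, and the marked edge is the only edge of $T(C)$ between the parts. The vector takes $O(R_n^d)$ values. Since $2-\theta+\varepsilon>-1$, we obtain
\[
\frac12\,\ell\,n^4a_n\le C_3R_n^d\sum_{k=1}^{n-1}k^2a_k\,(n-k)^2a_{n-k}\le C_4\,\lambda^nn^{d(\nu+\varepsilon)+5-2\theta+2\varepsilon}.
\]
The left-hand side is at least $\frac12\lambda^nn^{2-5\varepsilon}$. Letting $n$ tend to infinity, and then $\varepsilon$ to zero, gives $2\le d\nu+5-2\theta$.

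Finally, if $\theta\ge5/2$ and $d\le7$, then $\nu\ge2/d>1/4$.
\end{proof}

Hara and Slade \cite{HS2} proved that $\theta=5/2$ and $\nu=1/4$ for sufficiently spread-out lattice trees in every dimension $d\ge9$. Theorem \ref{thhyp} shows that this conclusion is false for every $d\le7$, whatever the range of the bonds.

\begin{rem}
Three questions are left open. First, our lower bounds on $a_n$ hold for weighted sums and for infinitely many $n$; we do not obtain a polynomial lower bound on $u_n$ for every $n$. Second, we do not treat the logarithmic correction expected at $d=8$. Third, we do not prove $\theta\le3-4/d$ on lattices, which would give $\theta\le1$ for polyominoes, the conjectured value. The obstacle is that two lattice animals moved towards each other may touch at several places at once. The cuts then no longer cover the boundary of the overlap set with multiplicity one, and the cancellation in Proposition \ref{gauss} is lost.
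\end{rem}

\begin{thebibliography}{99}

\bibitem{BFG} A. Bovier, J. Fr\"ohlich and U. Glaus, {\it Branched polymers and dimensional reduction}, in Critical Phenomena, Random Systems, Gauge Theories (Les Houches 1984), North-Holland, (1986).

\bibitem{BI1} D. C. Brydges and J. Z. Imbrie, {\it Branched polymers and dimensional reduction}, Ann. of Math. {\bf 158}, 1019--1039, (2003).

\bibitem{BI2} D. C. Brydges and J. Z. Imbrie, {\it Dimensional reduction formulas for branched polymer correlation functions}, J. Stat. Phys. {\bf 110}, 503--518, (2003).

\bibitem{Bui} V. Bui, {\it An asymptotic lower bound on the number of polyominoes}, arXiv:2211.14909.

\bibitem{CC} J. T. Chayes and L. Chayes, {\it On the upper critical dimension of Bernoulli percolation}, Comm. Math. Phys. {\bf 113}, 27--48, (1987).

\bibitem{CBBCL} S. J. Cyvin, J. Brunvoll, E. Brendsdal, B. N. Cyvin and E. K. Lloyd, {\it Enumeration of polyene hydrocarbons: a complete mathematical solution}, J. Chem. Inf. Comput. Sci. {\bf 35}, 743--751, (1995).

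\bibitem{HS1} T. Hara and G. Slade, {\it On the upper critical dimension of lattice trees and lattice animals}, J. Stat. Phys. {\bf 59}, 1469--1510, (1990).

\bibitem{HS2} T. Hara and G. Slade, {\it The number and size of branched polymers in high dimensions}, J. Stat. Phys. {\bf 67}, 1009--1038, (1992).

\bibitem{HPR} F. Harary, E. Palmer and R. Read, {\it On the cell-growth problem for arbitrary polygons}, Discrete Math. {\bf 11}, 371--389, (1975).

\bibitem{HNG} H.-P. Hsu, W. Nadler and P. Grassberger, {\it Simulations of lattice animals and trees}, J. Phys. A {\bf 38}, 775--806, (2005).

\bibitem{JvR} E. J. Janse van Rensburg, {\it On the number of trees in $\Z^d$}, J. Phys. A {\bf 25}, 3523--3528, (1992).

\bibitem{KW} R. Kenyon and P. Winkler, {\it Branched polymers}, Amer. Math. Monthly {\bf 116}, 612--628, (2009).

\bibitem{K} D. A. Klarner, {\it Cell growth problems}, Canad. J. Math. {\bf 19}, 851--863, (1967).

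\bibitem{LLL} G. Labelle, C. Lamathe and P. Leroux, {\it A classification of plane and planar 2-trees}, arXiv:math/0202052.

\bibitem{LF} S.-N. Lai and M. E. Fisher, {\it The universal repulsive-core singularity and Yang--Lee edge criticality}, J. Chem. Phys. {\bf 103}, 8144--8155, (1995).

\bibitem{LI} T. C. Lubensky and J. Isaacson, {\it Statistics of lattice animals and dilute branched polymers}, Phys. Rev. A {\bf 20}, 2130--2146, (1979).

\bibitem{M} N. Madras, {\it A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons}, J. Stat. Phys. {\bf 78}, 681--699, (1995).

\bibitem{PS} G. Parisi and N. Sourlas, {\it Critical behavior of branched polymers and the Lee--Yang edge singularity}, Phys. Rev. Lett. {\bf 46}, 871--874, (1981).

\bibitem{T} H. Tasaki, {\it Hyperscaling inequalities for percolation}, Comm. Math. Phys. {\bf 113}, 49--65, (1987).

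\bibitem{TH} H. Tasaki and T. Hara, {\it Critical behavior in a system of branched polymers}, Prog. Theor. Phys. Suppl. {\bf 92}, 14--25, (1987).

\end{thebibliography}
\end{document}
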